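# Stability under lifting for the logics of rough concepts

Claude

*Autonomous unpublished manuscript*

**Abstract.** On enriched formal contexts, the familiar axioms of rough set theory correspond to lifted versions of their Kripke conditions. Conradie et al. asked whether this holds for all inductive axioms, and it is known for Sahlqvist modal reduction principles. We determine the exact range of the phenomenon, in a calculus of relations which includes intersection. A set of axioms in the lattice-based language with $\Box$ and $\Diamond$ is stable under lifting if and only if it is first-order definable on enriched formal contexts. Every finite such set corresponds to a single inclusion of binary relations, and hence to a sentence with three variables. The theorem covers strictly more than the inductive axioms. It fails if intersection is omitted, or if an order-reversing modality is added.

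## 1 Introduction

Rough Set Theory and Formal Concept Analysis are brought together in [1] by an embedding of Kripke frames into *enriched formal contexts* which preserves complex algebras. The embedding also acts on relational conditions. For instance, $\Delta\subseteq R$ lifts to $R_\Box\subseteq I$, and $R\circ R\subseteq R$ lifts to $R_\Box\subseteq R_\Box\,;_I R_\Box$. The central result [1, Proposition 4.3] treats twelve axioms, and shows that they correspond to lifted conditions on *all* enriched formal contexts. The authors call this *stability under lifting*. They ask whether it extends to the Sahlqvist and inductive inequalities of [4], and how it relates to modal definability as characterized in [5].

The strongest answer known to us is [2, Theorem 4.20]. It proves stability for Sahlqvist modal reduction principles, which contain one variable and no lattice connectives. That paper also treats many-valued semantics, and conjectures an extension to larger classes of Sahlqvist inequalities. The result is transferred to graph-based frames in [3], and further examples are discussed in [9, Section 7.1].

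In the present paper we prove, with no assumption on the shape of the axioms, that

$$\Sigma\text{ is stable under lifting}\quad\text{iff}\quad\text{the enriched formal contexts validating }\Sigma\text{ form an elementary class}$$

(Theorem 4.1). Behind this equivalence is a locality property: an elementary axiom is valid on a context as soon as it is valid in every subalgebra generated by *one object and one feature*. It follows that three first-order variables always suffice. On Kripke frames there is no such bound, as the axioms bounding the number of successors show.

For inductive axioms, our proof is the minimal valuation argument of [4], followed by a translation into relational terms. The general case rests on an embedding which extends Harding's theorem [8] that every lattice embeds into the MacNeille completion of a distributive lattice. It also uses a passage to countable elementary substructures, a method which goes back to van Benthem [10]. Earlier connections between ultrapowers and MacNeille completions are established in [6, 7].

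**Structure of the paper.** Section 2 contains preliminaries. In Section 3 we define stability under lifting and prove it for inductive axioms. Section 4 contains the main theorem. The examples of Section 5 show that it goes beyond the inductive axioms and that its hypotheses are needed. We conclude in Section 6. One lemma is proved in Appendix A.

## 2 Preliminaries

### 2.1 Enriched formal contexts and their modal logic

We follow [1, Section 2]. For $T\subseteq U\times V$ and $V'\subseteq V$, let
$$T^{(0)}[V']=\{u\mid uTv\text{ for all }v\in V'\},\qquad T^{(1)}=(T^{-1})^{(0)}.$$
Let $A$ and $X$ be nonempty sets of *objects* and *features*, and let $I\subseteq A\times X$. A *concept* is a pair $c=([\![c]\!],(\![c]\!))$ with $[\![c]\!]=I^{(0)}[(\![c]\!)]$ and $(\![c]\!)=I^{(1)}[[\![c]\!]]$. Its components are its *extension* and *intension*. Sets which occur as extensions or intensions are *stable*.

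An *enriched formal context*, or simply a *context*, is a structure $\mathbb F=(A,X,I,R_\Box,R_\Diamond)$ such that all rows and columns of $R_\Box\subseteq A\times X$ and $R_\Diamond\subseteq X\times A$ are stable. Put $J=I^{-1}$, $R_\blacksquare=R_\Diamond^{-1}$ and $R_\blacklozenge=R_\Box^{-1}$.

Throughout, $(f,g)$ ranges over the two pairs $(\Diamond,\blacksquare)$ and $(\blacklozenge,\Box)$. We call $f$ a *diamond* and $g$ a *box*. The *complex algebra* $\mathbb F^+$ is the complete lattice of concepts, ordered by inclusion of extensions, with the operations
$$[\![gc]\!]=R_g^{(0)}[(\![c]\!)],\qquad (\![fc]\!)=R_f^{(0)}[[\![c]\!]].$$
Each $f$ is left adjoint to its $g$.

We write $\mathbf a$ for the least concept with $a$ in its extension, and $\mathbf x$ for the greatest concept with $x$ in its intension. The concepts $\mathbf a$ are join-dense, the concepts $\mathbf x$ are meet-dense, and $\mathbf a\le\mathbf x$ iff $aIx$.

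The language $\mathcal L$ has countably many variables and the connectives $\bot,\top,\wedge,\vee,\Box,\Diamond$. The language $\mathcal L^t$ also has $\blacksquare$ and $\blacklozenge$. Formulas and sequents belong to $\mathcal L^t$ unless stated otherwise, so our results apply in particular to $\mathcal L$. A formula is *unary* if it contains at most one variable.

A sequent $\varphi\vdash\psi$ is *valid* on $\mathbb F$ if $\mathbb F^+\models\varphi\le\psi$. Let $\mathsf{Fr}(\Sigma)$ be the class of contexts validating a set $\Sigma$ of sequents. We call $\Sigma$ *elementary* if $\mathsf{Fr}(\Sigma)$ is axiomatized by a set of two-sorted first-order sentences. Once predicates for the extensions of the variables are added, both "these predicates form a valuation" and "$\varphi\le\psi$ holds under this valuation" are first-order statements.

The *lifting* of a Kripke frame $\mathbb X=(S,R_\Box,R_\Diamond)$ is the context
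$$\mathbb F_{\mathbb X}=(S,S,\Delta^c,R_\Box^c,R_\Diamond^c),$$
where $\Delta$ is the identity relation and $(\cdot)^c$ is complement. As in [1, Proposition 3.7], $\mathbb F_{\mathbb X}^+$ is isomorphic to the usual complex algebra $\mathbb X^+$. Under this isomorphism, objects give the singletons and features give their complements.

### 2.2 Tense algebras and their completions

A *tense algebra* is a bounded lattice with adjoint pairs $\Diamond\dashv\blacksquare$ and $\blacklozenge\dashv\Box$. The tense algebras validating $\Sigma$ form a variety $\mathsf V(\Sigma)$. Subalgebras and embeddings always refer to all the connectives of $\mathcal L^t$.

Let $D$ be a tense algebra. Its ideals form a complete algebra $\mathrm{Idl}(D)$, in which each connective is applied elementwise and the result is closed downwards. By monotonicity and directedness, every formula is evaluated in this way too. Hence $\mathrm{Idl}(D)$ validates the same sequents as $D$. It contains $D$ as the subalgebra of principal ideals.

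The dual statements hold for the algebra $\mathrm{Filt}(D)$ of filters, ordered by *reverse* inclusion. In this algebra,
$$\bot=D,\qquad G\vee G'=G\cap G',\qquad fG=\{e\mid ge\in G\}.$$

Let $\mathbb F_D=(D,D,\le,R_\Box,R_\Diamond)$, where $aR_\Box x$ iff $a\le\Box x$, and $xR_\Diamond a$ iff $\Diamond a\le x$. By adjunction, all rows and columns are principal ideals or filters, so $\mathbb F_D$ is a context. Its complex algebra $\overline D$ is the *MacNeille completion* of $D$. It contains $D$ as a join-dense and meet-dense subalgebra, and equals $D$ if $D$ is complete.

**Lemma 2.1.** *For every connective $o$ and all $b_1,\dots,b_r\in\overline D$,*
$$o(b_1,\dots,b_r)=\bigvee\{o(d_1,\dots,d_r)\mid d_i\in D,\ d_i\le b_i\}.$$

*Proof.* This is trivial for constants, and follows from preservation of joins for $\vee$ and the diamonds. For the other connectives we use join-density. Let $d\in D$. If $d\le b_1\wedge b_2$, then $d=d\wedge d$ is one of the joinands. If $d\le gb$, then $fd\le b$ and $d\le gfd$. ∎

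## 3 Lifting relational conditions

In the present section we fix the calculus of relations, and isolate a kind of rule which can always be expressed in it.

### 3.1 Typed and untyped terms

For $R\subseteq U\times V$ and $T\subseteq V\times W$, define
$$u(R*T)w\ \text{ iff }\ \forall v\,(vTw\Rightarrow uRv),\qquad\qquad R\star T=R\circ T^c.$$
These operations are adapted from [2]. They subsume the compositions used in [1]: we have $R\,;_IT=R*(J*T)$ for $R,T\subseteq A\times X$, dually for $R,T\subseteq X\times A$, and $R\circ T=R\star(\Delta\star T)$.

**Definition 3.1.** *Typed terms* are built from $I$, $R_\Box$, $R_\Diamond$ and the full relations $1=U\times V$, for $U,V\in\{A,X\}$, by means of converse, $\cap$ and $*$, respecting the sorts. The *untyped version* $t^\flat$ of a term $t$ is obtained by the following replacements.

| typed | $I$ | $R_\Box$ | $R_\Diamond$ | $1$ | $(\cdot)^{-1}$ | $\cap$ | $*$ |
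|---|---|---|---|---|---|---|---|
| untyped | $\Delta$ | $R_\Box$ | $R_\Diamond$ | $\varnothing$ | $(\cdot)^{-1}$ | $\cup$ | $\star$ |

A typed inclusion $s\subseteq t$ is called a *lifting* of the Kripke condition $t^\flat\subseteq s^\flat$.

**Lemma 3.2.** *For every Kripke frame, $\mathbb F_{\mathbb X}\models s\subseteq t$ iff $\mathbb X\models t^\flat\subseteq s^\flat$.*

*Proof.* By induction, the value of $t$ in $\mathbb F_{\mathbb X}$ is the complement of the value of $t^\flat$ in $\mathbb X$. The step for $*$ is the identity $R^c*T^c=(R\star T)^c$. ∎

**Definition 3.3.** A set $\Sigma$ of sequents is *stable under lifting* if $\mathsf{Fr}(\Sigma)$ is defined by liftings of inclusions which together define the Kripke frames of $\Sigma$.

By Lemma 3.2, it is enough that $\mathsf{Fr}(\Sigma)$ be defined by typed inclusions. Every typed inclusion can be written as a first-order sentence with three variables, if variables may be reused at either sort. Intersection is not needed for reduction principles, but it cannot be avoided for Sahlqvist axioms in general (Proposition 5.3).

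### 3.2 Separated rules

**Definition 3.4.** A *separated rule* is a quasi-inequality
$$\delta_1(p)\le\gamma_1(q)\ \&\ \cdots\ \&\ \delta_n(p)\le\gamma_n(q)\ \Rightarrow\ \delta(p)\le\gamma(q)\qquad(n\ge0),$$
in which all formulas are unary. A context *satisfies* the rule if it holds at $(p,q)=(\mathbf a,\mathbf x)$ for all $a\in A$ and $x\in X$.

**Lemma 3.5.** *From finitely many separated rules one can compute a single typed inclusion which defines the contexts satisfying them.*

*Proof.* For a unary formula $\theta$ and $U\in\{A,X\}$, put
$$\mathrm{Ext}^U_\theta=\{(a,u)\in A\times U\mid \mathbf a\le\theta(\mathbf u)\},\qquad \mathrm{Int}^U_\theta=\{(x,u)\in X\times U\mid\theta(\mathbf u)\le\mathbf x\}.$$
These relations determine each other, since $\mathrm{Ext}_\theta=I*\mathrm{Int}_\theta$ and $\mathrm{Int}_\theta=J*\mathrm{Ext}_\theta$. Both are therefore given by typed terms, by the recursion
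$$\begin{array}{llll}
\mathrm{Ext}^X_p=I,&\mathrm{Ext}_\top=1,&\mathrm{Ext}_{\theta\wedge\theta'}=\mathrm{Ext}_\theta\cap\mathrm{Ext}_{\theta'},&\mathrm{Ext}_{g\theta}=R_g*\mathrm{Int}_\theta,\\[2pt]
\mathrm{Int}^A_p=J,&\mathrm{Int}_\bot=1,&\mathrm{Int}_{\theta\vee\theta'}=\mathrm{Int}_\theta\cap\mathrm{Int}_{\theta'},&\mathrm{Int}_{f\theta}=R_f*\mathrm{Ext}_\theta.
\end{array}$$
By meet-density,
$$\{(a,x)\mid\delta(\mathbf a)\le\gamma(\mathbf x)\}=(\mathrm{Int}^A_\delta)^{-1}*\mathrm{Int}^X_\gamma.$$
So the $j$-th rule is an inclusion $P_j\subseteq T_j$, where $P_j$ is the intersection of the terms for its premises and $T_j$ is the term for its conclusion.

To combine these inclusions, note that $a(I*J)b$ iff $\mathbf a\le\mathbf b$. Note also that $\mathbf a\le\mathbf b$ and $bT_jx$ imply $aT_jx$. Hence their conjunction is equivalent to
$$I*J\ \subseteq\ \bigcap_j\,(T_j*P_j^{-1}).\qquad∎$$

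### 3.3 Inductive sequents

Since all our modalities are unary, the inductive and the Sahlqvist sequents of [4, Definitions 3.4 and 3.5] coincide. They are the sequents $\varphi\vdash\psi$ whose variables can be split into two lists $\bar p,\bar q$ as follows.

- In the tree of $\varphi$, every path from the root to a variable in $\bar p$ passes first only through $\vee$ and diamonds, and then only through $\wedge$ and boxes.
- In the tree of $\psi$, every path from the root to a variable in $\bar q$ passes first only through $\wedge$ and boxes, and then only through $\vee$ and diamonds.

**Proposition 3.6.** *On contexts, every inductive sequent is equivalent to finitely many separated rules of the form*
$$p\le\gamma(q)\ \&\ \delta(p)\le q\ \Rightarrow\ wp\le q,\tag{1}$$
*where $w$ is a possibly empty string of diamonds. In particular, it is stable under lifting.*

*Proof.* Distribute diamonds over joins and boxes over meets. Split the outer joins on the left and the outer meets on the right, and move the outer boxes on the right to the left by adjunction. This yields finitely many sequents $w\alpha\vdash\beta$ with
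$$\alpha=\gamma_0(\bar q)\wedge\bigwedge_r u_rp_{i_r},\qquad\beta=\delta_0(\bar p)\vee\bigvee_s w_sq_{j_s},$$
where the $u_r$ are strings of boxes and the $w_s$ are strings of diamonds.

Since $w$ preserves all joins, such a sequent is valid iff, for all $a,x$ and all valuations, $\mathbf a\le\alpha$ and $\beta\le\mathbf x$ imply $w\mathbf a\le\mathbf x$. By adjunction, the conditions $\mathbf a\le u_rp_{i_r}$ amount to lower bounds $\sigma_i(\mathbf a)\le p_i$, for certain unary formulas $\sigma_i$. Likewise, the conditions $w_sq_{j_s}\le\mathbf x$ amount to upper bounds $q_j\le\tau_j(\mathbf x)$. By monotonicity, some valuation satisfies $\mathbf a\le\alpha$ and $\beta\le\mathbf x$ iff
$$\mathbf a\le\gamma_0(\bar\tau(\mathbf x))\quad\text{and}\quad\delta_0(\bar\sigma(\mathbf a))\le\mathbf x.$$
This gives (1), and Lemma 3.5 applies. ∎

**Example 3.7.** The sequent $p\wedge\Diamond q\vdash q\vee\Box p$ gives the rule $p\le\Diamond q\ \&\ \Box p\le q\Rightarrow p\le q$. It therefore corresponds to
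$$(I*(R_\Diamond*I))\cap(J*(R_\Box*J))^{-1}\subseteq I.$$
The untyped version says that every state $u$ has $R_\Diamond[u]\subseteq\{u\}$ or $R_\Box[u]\subseteq\{u\}$.

## 4 The axioms which are stable under lifting

Let $\mathrm{Sep}(\Sigma)$ be the set of separated rules which are valid, as quasi-inequalities, in $\mathsf V(\Sigma)$. Let $\langle\mathbf a,\mathbf x\rangle$ be the subalgebra of $\mathbb F^+$ generated by $\mathbf a$ and $\mathbf x$ under the finitary operations.

**Theorem 4.1.** *For every set $\Sigma$ of sequents, the following are equivalent.*

1. *$\Sigma$ is stable under lifting.*
2. *$\Sigma$ is elementary.*
3. *$\mathsf{Fr}(\Sigma)$ is closed under ultrapowers.*
4. *A context validates $\Sigma$ iff it satisfies $\mathrm{Sep}(\Sigma)$.*
5. *A context validates $\Sigma$ iff $\langle\mathbf a,\mathbf x\rangle\in\mathsf V(\Sigma)$ for all $a\in A$ and $x\in X$.*

*If these conditions hold and $\Sigma$ is finite, then $\mathsf{Fr}(\Sigma)$ is defined by a single typed inclusion, which can be computed from $\Sigma$.*

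The proof has two ingredients. The first is proved in Appendix A.

**Lemma 4.2.** *If $\mathsf{Fr}(\Sigma)$ is closed under ultrapowers and $D\in\mathsf V(\Sigma)$, then $\overline D\in\mathsf V(\Sigma)$.*

The second reconstructs a complex algebra from information about one object and one feature at a time.

**Proposition 4.3.** *Let $\mathsf V$ be a variety of tense algebras and $\mathbb F$ a context. Suppose that for each $(a,x)\in A\times X$ there are an algebra $C_{ax}\in\mathsf V$ and elements $r_{ax},s_{ax}\in C_{ax}$ such that, for all unary $\delta$ and $\gamma$,*
$$\delta(r_{ax})\le\gamma(s_{ax})\quad\text{iff}\quad\delta(\mathbf a)\le\gamma(\mathbf x).\tag{2}$$
*Then there are $D\in\mathsf V$ and an embedding $\mathbb F^+\to\overline D$ which preserves all meets and joins.*

*Proof.* We use matrices with rows indexed by $A\times\omega$ and columns indexed by $X\times\omega$. For a row $i=(a,n)$ and a column $k=(x,n')$, write $\mathbf a_i,\mathbf x_k,C_{ik},r_{ik},s_{ik}$ for $\mathbf a,\mathbf x,C_{ax},r_{ax},s_{ax}$.

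Let $D$ consist of the matrices $m\in\prod_{i,k}C_{ik}$ for which there are unary *row formulas* $\delta_i$ and *column formulas* $\gamma_k$ such that:

- for each $i$, we have $m_{ik}\le\delta_i(r_{ik})$ for all $k$, with equality for all but finitely many $k$;
- for each $k$, we have $m_{ik}\ge\gamma_k(s_{ik})$ for all $i$, with equality for all but finitely many $i$.

All connectives are monotone. So if a connective is applied to members of $D$, applying it to their row and column formulas gives row and column formulas for the result. Thus $D$ is a subalgebra of the product, and $D\in\mathsf V$.

Let $e_i$ have the entries $r_{ik}$ in row $i$ and $\bot$ elsewhere. It belongs to $D$, with $\delta_i=p$ and all other row and column formulas equal to $\bot$. Dually, $D$ contains the matrix $e^k$ which has the entries $s_{ik}$ in column $k$ and $\top$ elsewhere.

For $m\in D$, define elements of $\mathbb F^+$ by
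$$u(m)=\bigvee_i\delta_i(\mathbf a_i),\qquad \ell(m)=\bigwedge_k\gamma_k(\mathbf x_k).$$
We claim that
$$u(m)\le\mathbf x\ \text{ iff }\ \forall n\ \ m\le e^{(x,n)},\qquad\qquad\mathbf a\le\ell(m)\ \text{ iff }\ \forall n\ \ e_{(a,n)}\le m.\tag{3}$$
Suppose that $u(m)\le\mathbf x$, and let $k=(x,n)$. By (2), $m_{ik}\le\delta_i(r_{ik})\le s_{ik}$ for every $i$, so $m\le e^k$. Conversely, suppose that $m\le e^{(x,n)}$ for all $n$. Given $i$, choose $k=(x,n)$ with $m_{ik}=\delta_i(r_{ik})$. Then $\delta_i(r_{ik})\le s_{ik}$, so $\delta_i(\mathbf a_i)\le\mathbf x$ by (2). The second equivalence is dual.

By (3), $u$ and $\ell$ do not depend on the choice of row and column formulas. As diamonds preserve all joins and boxes preserve all meets,
$$u(e_i)=\mathbf a_i,\qquad\ell(e^k)=\mathbf x_k,\qquad u(fm)=fu(m),\qquad\ell(gm)=g\ell(m).$$
Moreover,
$$u(m)\le\ell(m')\quad\text{implies}\quad m\le m'.\tag{4}$$
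Indeed, if $\gamma'_k$ are column formulas for $m'$, then (2) gives $m_{ik}\le\delta_i(r_{ik})\le\gamma'_k(s_{ik})\le m'_{ik}$.

For $b\in\mathbb F^+$, put
$$N_b=\{m\in D\mid u(m)\le b\},\qquad U_b=\{m\in D\mid b\le\ell(m)\}.$$
By (4), every member of $N_b$ is a lower bound of $U_b$. Conversely, let $m$ be a lower bound of $U_b$. Whenever $b\le\mathbf x$, all $e^{(x,n)}$ belong to $U_b$, so $u(m)\le\mathbf x$ by (3). Hence $m\in N_b$. Dually, $U_b$ is the set of upper bounds of $N_b$. Therefore $\eta(b)=(N_b,U_b)$ is an element of $\overline D$.

The map $b\mapsto N_b$ turns meets into intersections, and $b\mapsto U_b$ turns joins into intersections. So $\eta$ preserves all meets and joins. It is injective, since $e_i\in N_b$ iff $\mathbf a_i\le b$. Finally, for $m\in D$,
$$m\le\eta(gb)\ \text{ iff }\ u(m)\le gb\ \text{ iff }\ u(fm)\le b\ \text{ iff }\ fm\le\eta(b)\ \text{ iff }\ m\le g\eta(b).$$
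Thus $\eta$ preserves boxes, and dually it preserves diamonds. ∎

When all modalities are the identity, the algebras $\langle\mathbf a,\mathbf x\rangle$ are distributive lattices. In that case Proposition 4.3 yields the theorem of Harding [8].

*Proof of Theorem 4.1.* Write $\mathsf V=\mathsf V(\Sigma)$. Lemma 3.5 gives $4\Rightarrow1$. The implication $1\Rightarrow2$ is immediate, and $2\Rightarrow3$ is Łoś's theorem.

$5\Rightarrow2$. We have $\langle\mathbf a,\mathbf x\rangle\in\mathsf V$ iff every substitution instance of a member of $\Sigma$ in two variables holds at $(\mathbf a,\mathbf x)$. For each instance, this is a first-order property of $(a,x)$.

Now assume item 3. In items 4 and 5 the direction from left to right is trivial. For the other direction it suffices to find algebras $C_{ax}\in\mathsf V$ satisfying (2). Indeed, $\mathbb F^+$ then embeds into some $\overline D$ with $D\in\mathsf V$ by Proposition 4.3, and $\overline D\in\mathsf V$ by Lemma 4.2.

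$3\Rightarrow5$. Take $C_{ax}=\langle\mathbf a,\mathbf x\rangle$, $r_{ax}=\mathbf a$ and $s_{ax}=\mathbf x$.

$3\Rightarrow4$. Let $\mathbb F$ satisfy $\mathrm{Sep}(\Sigma)$. Let $C_{ax}$ be presented in $\mathsf V$ by generators $r,s$ and all the relations $\delta(r)\le\gamma(s)$ such that $\delta(\mathbf a)\le\gamma(\mathbf x)$. One direction of (2) holds by definition. For the other, suppose that $\delta(r)\le\gamma(s)$ holds in $C_{ax}$. Then it follows in $\mathsf V$ from finitely many of the defining relations. This implication is a member of $\mathrm{Sep}(\Sigma)$ whose premises hold at $(\mathbf a,\mathbf x)$. Hence $\delta(\mathbf a)\le\gamma(\mathbf x)$.

Finally, let $\Sigma$ be finite and satisfy item 4. Add predicates for its variables to the first-order language. The rules in $\mathrm{Sep}(\Sigma)$, together with the axioms for contexts and valuations, entail that $\Sigma$ holds under the valuation. By compactness, a finite subset of $\mathrm{Sep}(\Sigma)$ suffices, and this subset defines $\mathsf{Fr}(\Sigma)$. Since $\mathsf V$ is finitely axiomatized, $\mathrm{Sep}(\Sigma)$ is recursively enumerable. So such a subset can be found by enumerating first-order proofs. Lemma 3.5 turns it into one inclusion. ∎

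## 5 Examples and limits of the characterization

### 5.1 Beyond inductive axioms

The following example shows that Theorem 4.1 does not reduce to Proposition 3.6, even up to equivalence of axioms.

**Proposition 5.1.** *There is a set $\Sigma$ of three $\mathcal L$-sequents which is stable under lifting, and such that $\mathsf{Fr}(\Sigma)$ is not defined by any set of inductive $\mathcal L^t$-sequents.*

*Proof.* Put $\mu=\Diamond\Diamond\Box\bot$ and
$$\begin{aligned}
\delta(p)&=\mu\wedge\Box\Diamond(\mu\wedge p),&\qquad\delta'(p)&=\delta(p\wedge\Diamond^2(\mu\wedge p)),\\
\gamma(q)&=\Box\bot\vee\Diamond\Box(\mu\wedge q),&\gamma'(q)&=\gamma(q\vee\Diamond^3(\mu\wedge q)).
\end{aligned}$$
Let $\Sigma$ consist of
$$p\vdash\gamma(\delta(p)),\qquad\delta(\gamma(q))\vdash q,\qquad\delta(p\wedge\gamma'(q))\vdash q\vee\delta'(p).$$
The first two sequents are inductive, and say that $\delta$ is left adjoint to $\gamma$. When they hold, $\delta$ preserves all joins. The argument of Proposition 3.6, with $\delta$ in place of $w$, then shows that the third is equivalent to the separated rule
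$$p\le\gamma'(q)\ \&\ \delta'(p)\le q\ \Rightarrow\ \delta(p)\le q.$$
So $\Sigma$ is stable under lifting.

Given a permutation $\pi$ of a nonempty finite set $M$, define a Kripke frame on $S=M\sqcup\{s,t,z\}$ by
$$\begin{aligned}
R_\Diamond&=\{(u,\pi u),(u,t),(s,u)\mid u\in M\}\cup\{(s,z),(t,z)\},\\
R_\Box&=\{(t,u),(u,s)\mid u\in M\}\cup\{(s,s)\}.
\end{aligned}$$
In this frame $\Box\bot=\{z\}$, $\Diamond\Box\bot=\{s,t\}$ and $\mu=M$. It follows that
$$\delta(P)=\begin{cases}M&\text{if }P\cap M\ne\varnothing,\\ \varnothing&\text{otherwise,}\end{cases}\qquad\gamma(Q)=\begin{cases}S&\text{if }M\subseteq Q,\\ S\setminus M&\text{otherwise.}\end{cases}$$
Thus $\delta\dashv\gamma$. Moreover, $M\cap\Diamond^n(M\cap P)=\pi^{-n}[M\cap P]$. So $\delta'=\delta$ if $\pi^2=\mathrm{id}$, and $\gamma'=\gamma$ if $\pi^3=\mathrm{id}$. In either case the frame validates $\Sigma$.

Let $\mathbb X$ be the frame for which $\pi$ consists of a 2-cycle and a 3-cycle. Take $j$ in the 3-cycle and $k$ in the 2-cycle, and put $P=\{j\}$ and $Q=S\setminus\{k\}$. Then $\delta'(P)=\varnothing$ and $\gamma'(Q)=S$, so the third sequent fails at $k$.

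Collapsing either cycle to a fixed point gives a frame $\mathbb Y$ which validates $\Sigma$. The collapsing map is a bounded morphism for both relations and their converses, so inverse image embeds $\mathbb Y^+$ into $\mathbb X^+$.

Suppose that inductive sequents define $\mathsf{Fr}(\Sigma)$. Then some rule of the form (1) is satisfied in both collapses, but fails in $\mathbb X^+$ at some pair $(\{j\},S\setminus\{k\})$. In particular, $k\in w\{j\}$. A diamond moves a point only upwards in the order $z<t<M<s$, or within its cycle, or from $s$ to $s$. Hence one of the two cycles contains neither $j$ nor $k$. Collapse that cycle. The pair is then the image of a singleton and a complement of a singleton in $\mathbb Y^+$. So the rule fails in $\mathbb Y$, a contradiction. ∎

### 5.2 Axioms which are not stable under lifting

Item 5 of Theorem 4.1 gives short proofs that axioms are not elementary.

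**Example 5.2.** The conceptual IA2 algebras of [1, Section 6] are defined by the S5 axioms together with
$$\Box(p\vee q)\vdash\Box p\vee\Box q,\qquad\Diamond p\wedge\Diamond q\vdash\Diamond(p\wedge q).$$
Inside $[0,1]^2$, let $A=\{(r,0),(0,r)\mid0<r<1\}$ and $X=\{(r,1),(1,r)\mid0<r<1\}$. Let $I$ be the product order and $R_\Box=R_\Diamond=\varnothing$.

The concept lattice is $[0,1]^2$. Diamonds send every $b\neq\bot$ to $\top$, and boxes send every $b\ne\top$ to $\bot$. So the S5 axioms hold and the two displayed sequents fail. However,
$$\langle\mathbf a,\mathbf x\rangle=\{\bot,\ \mathbf a\wedge\mathbf x,\ \mathbf a,\ \mathbf x,\ \mathbf a\vee\mathbf x,\ \top\},$$
with $\mathbf a\wedge\mathbf x\ne\bot$ and $\mathbf a\vee\mathbf x\ne\top$. Both sequents hold in each of these subalgebras. Hence the axioms of conceptual IA2 algebras are not elementary, and not stable under lifting.

### 5.3 The role of intersection

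**Proposition 5.3.** *The contexts validating the Sahlqvist sequent $\Diamond(p\wedge\Box p)\vdash p$ are not defined by any set of typed inclusions without $\cap$.*

*Proof.* On Kripke frames, the sequent says that $R_\Diamond^{-1}\subseteq\Delta\cup R_\Box$. Partition $\Delta^c$ on a countably infinite set $S$ into symmetric relations $E_1,\dots,E_4$ such that $\Delta^c\subseteq E_i\circ E_j$ for all $i,j$. A random colouring of the pairs has this property almost surely.

Consider two frames with $R_\Box=E_1\cup E_2$. In the first, $R_\Diamond=\Delta\cup E_1$. In the second, $R_\Diamond=\Delta\cup E_1\cup E_3$. Only the first validates the sequent.

In each frame, list the relations $\varnothing,\Delta,R_\Box,R_\Diamond$ and their complements. All eight are symmetric, and the same pairs of entries are disjoint in both frames. Each entry other than $\varnothing$ and $\Delta$ contains some $E_i$. So the composite of two such entries is $\Delta^c$ if they are disjoint, and $S\times S$ otherwise.

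By induction, each untyped term without $\cup$ denotes the same entry of the list in both frames. Since $T\subseteq T'$ iff $T\cap T'^c=\varnothing$, the two frames satisfy the same inclusions between such terms. Now apply Lemma 3.2. ∎

### 5.4 Negative modalities

In [1, Section 2.6] the language is expanded with an order-reversing modality $\rhd$. It is interpreted by $[\![{\rhd}c]\!]=R_\rhd^{(0)}[[\![c]\!]]$, where $R_\rhd\subseteq A\times A$ has stable rows and columns. As before, Kripke relations are lifted by complementation. With this connective, both Proposition 3.6 and Theorem 4.1 fail.

**Proposition 5.4.** *In the language with $\rhd$:*

1. *some Sahlqvist sequent has no axiomatization with three variables on contexts, and hence none by typed inclusions in $I,R_\Box,R_\Diamond,R_\rhd$;*
2. *for every $k\ge1$, some finite elementary set of sequents has no axiomatization with $k$ variables.*

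*Proof.* Let $\mathbb K_n$ be the lifting of the $n$-element frame with $R_\Diamond=\Delta^c$ and $R_\Box=R_\rhd=\Delta$. In it, $\rhd$ is complementation. For $n,n'\ge k$, the contexts $\mathbb K_n$ and $\mathbb K_{n'}$ satisfy the same sentences with $k$ variables. Indeed, the $k$-pebble game is won by preserving the equalities between the underlying points.

1\. Consider
$$\Diamond(p\wedge\Diamond(q\wedge\Diamond(q\wedge{\rhd}p)))\vdash q.$$
This sequent is Sahlqvist, with the first $p$ and the last $q$ as its critical occurrences. A refutation in $\mathbb K_n$ consists of points $u_0\notin q$, $u_1\in p$, $u_2\in q$ and $u_3\in q\setminus p$, with consecutive points distinct. These conditions force all four points to be distinct, and any four distinct points give a refutation. So the sequent separates $\mathbb K_3$ from $\mathbb K_4$.

2\. Take the sequents $p\vdash{\rhd}{\rhd}p$, ${\rhd}{\rhd}p\vdash p$ and $p\wedge{\rhd}p\vdash\bot$, the distributive law, and
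$$\bigwedge_{0\le i\le k}\Diamond p_i\ \vdash\bigvee_{0\le i<j\le k}\Diamond(p_i\wedge p_j).$$
The last sequent says that a state has at most $k$ successors. So this set separates $\mathbb K_{k+1}$ from $\mathbb K_{k+2}$.

It remains to see that the set is elementary. The first three sequents are Sahlqvist, and make $\mathbb F^+$ an ortholattice. As is well known, an ortholattice is Boolean iff $b\wedge c=\bot$ always implies $b\le{\rhd}c$. Since $\rhd$ turns joins into meets, it suffices to check this on object concepts. In a complete Boolean algebra, the left side of the last sequent preserves joins in each variable. So that sequent, too, need only be checked on object concepts. Both checks are first-order. ∎

## 6 Conclusions and further directions

**Lifting and Sahlqvist theory.** For the language with $\Box$ and $\Diamond$, the first question of [1] has a positive answer once intersection is admitted. The exact boundary is first-order definability, and it lies strictly beyond the inductive class. The proofs of Sections 3 and 4 apply unchanged to any finite number of boxes and diamonds.

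**Lifting and modal definability.** Theorem 4.1 also answers the second question for this language. A modally definable class of contexts is given by lifted conditions exactly when it is closed under ultrapowers.

**Many-valued contexts.** We have considered only two-valued contexts. For Sahlqvist reduction principles, the same inclusions serve in the many-valued setting [2]. We do not know whether such inclusions exist for every elementary axiom.

## Appendix A. Proof of Lemma 4.2

Write $\mathsf V=\mathsf V(\Sigma)$. We construct a complete algebra in $\mathsf V$ and pass to a countable elementary subalgebra. The completion of that subalgebra still lies in $\mathsf V$, and we use it to imitate a given valuation in $\overline D$. Throughout, "almost all" means "all but finitely many".

### A.1 Reductions

The class $\mathsf{Fr}(\Sigma)$ is closed under elementary equivalence. Indeed, elementarily equivalent contexts have isomorphic ultrapowers by the Keisler–Shelah theorem, and a refuting valuation passes to an ultrapower by Łoś's theorem.

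Since $\mathbb F_D$ is uniformly definable in $D$, whether $\overline D\in\mathsf V$ depends only on the first-order theory of $D$. This has two consequences. First,
$$\text{if }E\in\mathsf V\text{ is complete and }E_0\preceq E,\text{ then }\overline{E_0}\in\mathsf V.\tag{5}$$
Second, we may assume that $D$ is $\omega_1$-saturated.

Fix a valuation $v$ in $\overline D$. We prove the following by induction on $\varphi$:
$$\text{for all }\psi,\text{ if }\mathsf V\models\varphi\le\psi\text{ then }v(\varphi)\le v(\psi).\tag{6}$$
Let $\varphi$ be a variable $p$, and let $d\in D$ satisfy $d\le v(p)$. Evaluate $p\le\psi$ in $D$, sending $p$ to $d$ and all other variables to $\bot$. By monotonicity, $d\le v(\psi)$. Join-density now gives (6).

For the inductive step, fix $\varphi=o(\varphi_1,\dots,\varphi_r)$ such that each $\varphi_i$ satisfies (6). Fix $\psi$ with $\mathsf V\models\varphi\le\psi$, and elements $d_i\in D$ with $d_i\le v(\varphi_i)$. By Lemma 2.1, it suffices to prove
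$$o(d_1,\dots,d_r)\le v(\psi).\tag{7}$$

Call a map between tense algebras *additive* if it preserves $\bot$, $\vee$ and both diamonds. An additive map $h$ satisfies
$$h(o'(b_1,\dots,b_n))\le o'(hb_1,\dots,hb_n)\quad\text{for every connective }o'.\tag{8}$$
For $\top$ and $\wedge$ this follows from monotonicity. For boxes it follows from $fh(gb)=h(fgb)\le hb$.

### A.2 Filters

For $b\in\overline D$, let $\widehat b=\{e\in D\mid b\le e\}$. The map $b\mapsto\widehat b$ into $\mathrm{Filt}(D)$ is additive, and its restriction to $D$ is an embedding.

Let $D'$ be the subalgebra of $\mathrm{Filt}(D)$ consisting of the countably generated filters. If $G\in D'$ and $e\in D\setminus G$, saturation gives a lower bound $d\in D$ of $G$ with $d\not\le e$. Hence, for $G\in D'$,
$$G\le\widehat b\quad\text{iff}\quad\text{every lower bound of }G\text{ in }D\text{ is below }b.$$
It follows that, for every connective $o'$ and all $G_i\in D'$,
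$$G_i\le\widehat{b_i}\text{ for all }i\quad\text{implies}\quad o'(G_1,\dots,G_n)\le\widehat{o'(b_1,\dots,b_n)}.\tag{9}$$
For $\bot$, $\vee$ and the diamonds this follows from additivity, and for $\top$ it is trivial. For $\wedge$, a lower bound of $G_1\wedge G_2$ is a lower bound of both filters. For a box, if $d$ is a lower bound of $gG_1$, then $fd$ is a lower bound of $G_1$, so $d\le gb_1$.

Let $D_0$ be the countable subalgebra of $D$ consisting of the values of variable-free formulas. For a filter $G$, let $G^\circ\in D'$ be the filter generated by $G\cap D_0$. Then $G\le G^\circ$. The map $G\mapsto G^\circ$ is additive, for the following reasons.

- We have $D^\circ=D$, since $\bot\in D_0$.
- We have $(G\cap H)^\circ=G^\circ\cap H^\circ$, since $D_0$ is closed under joins.
- If $e\ge c$ with $c\in fG\cap D_0$, then $ge\ge gc\in G\cap D_0$. If $ge\ge c$ with $c\in G\cap D_0$, then $e\ge fc\in fG\cap D_0$. Hence $(fG)^\circ=f(G^\circ)$.

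### A.3 A complete algebra

Let $C$ be the algebra of ideals of the free $\mathsf V$-algebra on our variables. It is a complete member of $\mathsf V$. We regard formulas as elements of $C$, so that $\chi\le\theta$ in $C$ iff $\mathsf V\models\chi\le\theta$.

For $s\in C^\omega$, put
$$\Lambda(s)=\{e\in D\mid\text{for some formula }\theta,\ v(\theta)\le e\text{ and }s(m)\le\theta\text{ for almost all }m\}.$$
Call such a $\theta$ a *witness* for $e$. Conjunctions of witnesses show that $\Lambda(s)$ is a filter. If almost all entries of $s$ are $\bot$, then $\Lambda(s)=D$ is the bottom of $\mathrm{Filt}(D)$.

The map $\Lambda:C^\omega\to\mathrm{Filt}(D)$ is additive. Disjunctions of witnesses give $\Lambda(s\vee s')=\Lambda(s)\cap\Lambda(s')$. If $\theta$ witnesses $e\in\Lambda(fs)$, then $g\theta$ witnesses $ge\in\Lambda(s)$. If $\theta$ witnesses $ge\in\Lambda(s)$, then $f\theta$ witnesses $e\in\Lambda(fs)$.

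Let $Q$ be the subalgebra of $\mathrm{Filt}(D)^\omega$ consisting of the nondecreasing, eventually constant sequences $c$ whose final value $c(\infty)$ lies in $D'$. Put $O=\mathrm{Idl}(Q)\in\mathsf V$. For $n\in\omega$ and $s\in C^\omega$, let $h_n(s)\in O$ be the principal ideal generated by
$$(\underbrace{\Lambda(s),\dots,\Lambda(s)}_{n},\ \Lambda(s)^\circ,\ \Lambda(s)^\circ,\ \dots).$$
Each $h_n$ is additive. Writing $M_n$ for the $n$-th row of a matrix $M$, let
$$E=\{(M,y)\in C^{\omega\times\omega}\times O\mid h_n(M_n)\le y\text{ for all }n\}.$$
By (8), $E$ is a subalgebra of the product. It is also closed under arbitrary meets. So $E$ is a complete member of $\mathsf V$.

For a formula $\chi$, let $\chi^\bot$ be the result of replacing all its variables by $\bot$. For $Y\subseteq\omega\times\omega$, let $\chi[Y]$ be the matrix with entries $\chi$ on $Y$ and $\chi^\bot$ elsewhere. We single out countably many elements of $E$.

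- For $1\le i\le r$, let $\widetilde d_i=(\bot,y_i)$, where the ideal $y_i$ is generated by the constant sequence $\widehat{d_i}$.
- For a formula $\chi$ and $z\in\omega\times\omega$, let $L(\chi,z)=(M,\bot)$, where $M$ has the entry $\chi$ at $z$ and $\bot$ elsewhere.
- For a formula $\chi$, a finite $Y\subseteq\omega\times\omega$ and $n\in\omega$, let
$$U(\chi,Y,n)=\Bigl(\chi\bigl[Y\cup\{(j,m)\mid j\ge n\}\bigr],\ \ \bigl\{c\in Q\mid c(k)\le\widehat{v(\chi)}\text{ for all }k<n\bigr\}\Bigr).$$

Elements of the first two kinds lie in $E$, because almost all entries in each of their rows are $\bot$. For the third kind, let $s$ be row $j$ of the matrix. If $j\ge n$, then $s$ is constantly $\chi$, so the first $n$ entries of the generator of $h_j(s)$ equal $\Lambda(s)\le\widehat{v(\chi)}$. If $j<n$, then almost all entries of $s$ are $\chi^\bot$. So $v(\chi^\bot)\in\Lambda(s)\cap D_0$, and
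$$\Lambda(s)\le\Lambda(s)^\circ\le\widehat{v(\chi^\bot)}\le\widehat{v(\chi)}.$$
Thus $U(\chi,Y,n)\in E$.

### A.4 A valuation in the completion of a countable subalgebra

Choose a countable $E_0\preceq E$ containing all these elements. By (5), $\overline{E_0}\in\mathsf V$.

Consider the countably many sets
$$W(M,i)=\{z\in\omega\times\omega\mid\varphi_i\le M(z)\},\qquad(M,y)\in E_0,\quad 1\le i\le r.$$
Enumerate those whose rows are all finite as $W_0,W_1,\dots$, padding the list with empty sets if necessary. Choose $Z\subseteq\omega\times\omega$ with exactly one point in each row, taking the point in row $n$ outside $W_n$. Then
$$Z\subseteq W(M,i)\quad\text{implies that }W(M,i)\text{ has an infinite row.}\tag{10}$$

Let $Z_n$ be the finite set of points of $Z$ in the first $n$ rows. In $\overline{E_0}$, put
$$\rho(\chi)=\bigwedge_nU(\chi,Z_n,n).$$
The matrices in this meet decrease to $\chi[Z]$, and each entry is eventually constant. The members of $Q$ are nondecreasing and attain their final values. Hence, for $(M,y)\in E_0$,
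$$(M,y)\le\rho(\chi)\quad\text{iff}\quad M\le\chi[Z]\ \text{ and }\ c(\infty)\le\widehat{v(\chi)}\text{ for all }c\in y.\tag{11}$$

Let $w$ be the valuation in $\overline{E_0}$ given by $w(p)=\rho(p)$. We claim that, for all formulas $\chi$ and all $z\in Z$,
$$L(\chi,z)\le w(\chi)\le\rho(\chi).\tag{12}$$
For variables this follows from (11). Let $\chi=o'(\chi_1,\dots,\chi_n)$, and assume (12) for each $\chi_j$. The first inequality follows from
$$L(\chi,z)\le o'(L(\chi_1,z),\dots,L(\chi_n,z)).$$
For the second, let $e_j\in E_0$ satisfy $e_j\le\rho(\chi_j)$. Then $o'(e_1,\dots,e_n)\le\rho(\chi)$ by (11). In the first coordinate this uses $o'(\chi_1[Z],\dots,\chi_n[Z])=\chi[Z]$, and in the second it uses (9). By Lemma 2.1,
$$w(\chi)\le o'(\rho(\chi_1),\dots,\rho(\chi_n))\le\rho(\chi).$$
This proves (12).

Next we show that $\widetilde d_i\le w(\varphi_i)$. Let $(M,y)\in E_0$ be any upper bound of $w(\varphi_i)$. By (12), $Z\subseteq W(M,i)$. By (10), there is an $n$ such that $\varphi_i\le M_n(m)$ for infinitely many $m$.

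Let $\theta$ witness $e\in\Lambda(M_n)$. For some $m$ we have $\varphi_i\le M_n(m)\le\theta$, so $\mathsf V\models\varphi_i\le\theta$. The induction hypothesis (6) gives
$$d_i\le v(\varphi_i)\le v(\theta)\le e.$$
Therefore $\widehat{d_i}\le\Lambda(M_n)\le\Lambda(M_n)^\circ$. Hence $y_i\le h_n(M_n)\le y$, that is, $\widetilde d_i\le(M,y)$. By meet-density, $\widetilde d_i\le w(\varphi_i)$.

Since $\overline{E_0}\in\mathsf V$, we obtain
$$o(\widetilde d_1,\dots,\widetilde d_r)\le w(\varphi)\le w(\psi)\le\rho(\psi).$$
The second coordinate of the element on the left contains the constant sequence $\widehat{o(d_1,\dots,d_r)}$. By (11), this filter is below $\widehat{v(\psi)}$, which is (7).

This completes the induction. Since $v$ was arbitrary, (6) gives $\overline D\in\mathsf V$. ∎
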